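\documentclass[10pt,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{-\!\!\!\!\circ\!\!\!\!-}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\nonumber}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Guessing, Common Information and\\ Secret Key Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyagi showed that the least rate of $r$-round public communication
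with which two terminals attain secret key capacity equals their
$r$-interactive common information minus their mutual information. We
give a short proof of this theorem from first principles. The key is
explicit: it is the number of guesses that an eavesdropper would need
to find the common randomness of the terminals. Its secrecy follows
from a one-shot inequality valid for every distribution, so that no
coloring, extraction or covering lemma is required. The rest of the
proof is one entropy identity, Fano's inequality and one binning
argument. We also reprove the single-letter formula for interactive
common information. There, codebooks of typical sequences are replaced
by a direct derandomization that makes the observations exactly
conditionally independent.
\end{abstract}

\section{Introduction}
Two terminals observe independent and identically distributed (i.i.d.)
copies of finite-valued random variables (rvs) $X$ and $Y$,
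respectively, and take turns speaking over a public channel. Their aim
is a secret key (SK): an rv known to both, about which the
conversation reveals almost nothing. The largest possible key rate is
$I(X\wedge Y)$ \cite{Mau93,AhlCsi93}. Csisz\'ar and Narayan
\cite[Section VI]{CsiNar04} asked how little communication suffices to
reach this rate. Tyagi \cite[Theorem 3]{Tya13} proved that with $r$
rounds the answer is $CI_i^r(X;Y)-I(X\wedge Y)$. The first term is a
variant of Wyner's common information (CI) \cite{Wyn75}. It is the
least rate of common randomness (CR) that can be set up in $r$ rounds
and that makes the two observations nearly conditionally independent.
Tyagi also found a single-letter formula for it
\cite[Theorem 4]{Tya13}.

The harder half of the theorem is the construction of the key. In
\cite{Tya13}, repetitions of a given communication are compressed by
Slepian-Wolf codes \cite{SleWol73}, a further such code removes the
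discrepancies in the CR, and the key is supplied by the Balanced
Coloring Lemma \cite[Lemma B.3]{CsiNar04}. The easier half was extended
to many terminals in \cite{MukKasSan16}. Liu, Cuff and Verd\'u
\cite{LiuCufVer17} determined the entire tradeoff between key rate and
communication rate, using a likelihood encoder. See also
\cite{GhaJay18,GolSud20}, and the survey \cite{SudTyaWat20}, where keys
come from the leftover hash lemma. In these constructions secrecy is a
property of a randomly chosen code or hash function, and a separate
lemma is needed to establish it. This raises a question:\\
{\it Does the theorem need such a lemma at all?}

It does not. Suppose that the terminals share a CR $L$ after a
communication $\bF$. They list the values of $L$ in the order in which
an eavesdropper who has seen $\bF$ would guess them, and take the
position of $L$ in this list as the key. The key retains all of
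$H(L\mid\bF)$. A three-line argument shows that, on $n$ source symbols,
it leaks only $O(\log n)$ bits, whatever the distribution of $(L,\bF)$.
A second simplification is to let the last speaker announce the CR at
the outset of the analysis. The CR is then part of the conversation, so
it needs no correction step of its own, and a single identity accounts
for all the rates. The resulting proof is self-contained. It uses the
chain rule, the inequalities of Gibbs and Fano, and the weak law of
large numbers.

The ingredients have a history. The cycle of three claims is that of
\cite{Tya13}. Our Lemma \ref{l:balance} is a round-by-round form of
\cite[Lemmas 5 and 7]{Tya13}, and our Lemma \ref{l:bin} is
\cite[Lemma 6]{Tya13}; both are proved here in full. The announcement
of the CR appears in the single-letter converse of \cite{Tya13}. The
bounds on positions in a list are classical in one-to-one coding and
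guessing \cite{Wyn72,AloOrl94,Ari96}. Using a compressed description of
the CR as a key is close in spirit to the codeword index of
\cite{AhlCsi93}, to the Slepian-Wolf encoders discussed in
\cite{WatMatUye09}, and above all to the protocol of Romashchenko and
Zimand \cite{RomZim19} for Kolmogorov complexity, where the key is a
shortest description of the common string given the transcript. A
different one-shot conversion of conditional entropy into key, with
logarithmic loss and additional discussion, is given in
\cite{LiAna18}. Our contribution is the shorter proof obtained from the
guessing key, together with a short proof of the single-letter formula,
whose antecedents are noted in Section \ref{s:char}.

Sections \ref{s:def} and \ref{s:CI} recall the definitions of
\cite{Tya13}. The two theorems are stated and proved in Section
\ref{s:res}, with two routine lemmas proved in the Appendix. The last
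section treats blocklengths and strong secrecy.

\noindent{\it Notation.} The alphabets of $X$ and $Y$ are $\cX$ and
$\cY$, and $(X^n,Y^n)$ consists of $n$ i.i.d. copies of $(X,Y)$. We
write $U_i^j=(U_i,\dots,U_j)$ and $U^j=U_1^j$, and we abbreviate
$$C=I(X\wedge Y).$$
The size of the range of $\bF$ is $\|\bF\|$, logarithms are binary, and
$h$ is the binary entropy function. Gibbs' inequality is the bound
$H(A)\le\E\log(1/q(A))$, valid for every probability mass function
(pmf) $q$.

\section{Communication, Common Randomness and Secret Keys}\label{s:def}
An \emph{$r$-interactive communication} is a sequence
$\bF=(F_1,\dots,F_r)$ of finite-valued rvs in which $F_i$ is a function
of $(X^n,F^{i-1})$ for odd $i$, and of $(Y^n,F^{i-1})$ for even $i$.
Its rate is $\frac1n\log\|\bF\|$. The terminal that forms $F_i$ is the
sender in round $i$, and the other is the receiver. We denote the
receiver's observation by $Z_i$. Thus $Z_i=Y^n$ for odd $i$ and
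$Z_i=X^n$ for even $i$.

\begin{definition}
A function $J$ of $(X^n,Y^n)$ is an \emph{$\ep$-CR recoverable from
$\bF$} if there are estimates $J_1=J_1(X^n,\bF)$ and
$J_2=J_2(Y^n,\bF)$ with $\PP(J=J_1=J_2)\ge1-\ep$.
\end{definition}

\begin{definition}
An \emph{$\ep$-SK recoverable from $\bF$} is an $\ep$-CR $K$,
recoverable from $\bF$, with $I(K\wedge\bF)\le n\ep$. Its rate is
$\frac1nH(K)$.
\end{definition}

\section{Interactive Common Information}\label{s:CI}
For a function $L$ of $(X^n,Y^n)$, the dependence that survives
conditioning on $L$ is
$$D(L)=I(X^n\wedge Y^n\mid L).$$
Wyner's CI is the least entropy rate of an $L$ for which $D(L)/n$ is
negligible. In the interactive version the terminals must be able to
agree on $L$.

\begin{definition}\label{d:CI}
A number $R\ge0$ is an \emph{achievable $r$-interactive CI rate} if for
each $0<\ep<1$ there are an $n\ge1$, an $r$-interactive communication
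$\bF$, and an $\ep$-CR $J$ recoverable from $\bF$, such that
$$H(J,\bF)\le n(R+\ep),\qquad D(J,\bF)\le n\ep.$$
The infimum of these rates is $CI_i^r(X;Y)$.
\end{definition}

The choice $F_1=X^n$ shows that $CI_i^r(X;Y)\le H(X)$. This quantity
does not increase with $r$, and its limit as $r\to\infty$ is denoted by
$CI_i(X\wedge Y)$.

\section{Main Results}\label{s:res}

\begin{definition}\label{d:rates}
Let $R\ge0$. Suppose that for each $0<\ep<1$ there are an $n\ge1$ and
an $r$-interactive communication $\bF$, of rate at most $R+\ep$, from
which one can recover
\begin{enumerate}
\item[(a)] an $\ep$-CR $J$ with $D(J,\bF)\le n\ep$; or, respectively,
\item[(b)] an $\ep$-SK $K$ with $H(K)\ge n(C-\ep)$.
\end{enumerate}
Then $R$ is an \emph{achievable communication rate} for CI in case (a),
and for SK capacity in case (b). The infima of these rates are
$R_{CI}^r$ and $R_{SK}^r$. Their limits as $r\to\infty$ are $R_{CI}$
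and $R_{SK}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{Tya13}}]\label{t:main}
For all $r\ge1$,
$$R_{SK}^r=R_{CI}^r=CI_i^r(X;Y)-I(X\wedge Y).$$
\end{theorem}

Letting $r\to\infty$ removes the bound on the number of rounds.

\begin{corollary}
$R_{SK}=R_{CI}=CI_i(X\wedge Y)-I(X\wedge Y)$.
\end{corollary}

The second theorem makes the first computable for each $r$. It plays no
part in the proof of the first.

\begin{theorem}[{\cite[Theorem 4]{Tya13}}]\label{t:char}
For all $r\ge1$,
\begin{align}\label{e:char}
CI_i^r(X;Y)=\min I(X,Y\wedge U^r),
\end{align}
the minimum being over rvs $U_1,\dots,U_r$, with alphabets
$\cU_1,\dots,\cU_r$, such that
\begin{align*}
(P1)\quad&U_i\mc X,U^{i-1}\mc Y\ \text{ for odd } i,\\
&U_i\mc Y,U^{i-1}\mc X\ \text{ for even } i;\\
(P2)\quad&X\mc U^r\mc Y;\\
(P3)\quad&|\cU_i|\le|\cX|+1\ \text{ for odd } i,\\
&|\cU_i|\le|\cY|+1\ \text{ for even } i.
\end{align*}
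\end{theorem}

\begin{remark*}
The alphabet bounds in \cite{Tya13} are larger than those in (P3). The
direct part below allows arbitrary finite alphabets, so the formula
holds with those bounds as well.
\end{remark*}

Theorem \ref{t:main} rests on four lemmas. The first constructs the
key. Given finite-valued rvs $L$ and $F$, list for each $f$ the values
of $L$ in decreasing order of $P_{L|F}(\cdot\mid f)$, breaking ties
arbitrarily. Let $g(l,f)$ be the position of $l$ in this list.

\begin{lemma}[The guessing key]\label{l:guess}
If $L$ takes at most $m$ values, then $K=g(L,F)$ satisfies
$$H(K\mid F)=H(L\mid F),\qquad I(K\wedge F)\le\log(1+\ln m).$$
\end{lemma}
\begin{proof}
Given $F$, the rvs $K$ and $L$ determine each other, whence the
equality. Each of the first $K$ entries of the list is at least as
likely as $L$, so $K\le1/P_{L|F}(L\mid F)$. Put
$S=\sum_{j=1}^m1/j\le1+\ln m$. Gibbs' inequality with $q(j)=1/(jS)$
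gives
\begin{align*}
H(K)\le\E\log K+\log S&\le H(L\mid F)+\log S\\
&=H(K\mid F)+\log S.\qedhere
\end{align*}
\end{proof}

The \emph{cost} of an $r$-interactive communication
$\bT=(T_1,\dots,T_r)$ is the part of its entropy that is new to the
receivers:
$$\cost(\bT)=\sum_{i=1}^rH(T_i\mid Z_i,T^{i-1}).$$
Note that $0\le\cost(\bT)\le H(\bT)$. The remainder of the entropy is
exactly the dependence that $\bT$ removes.

\begin{lemma}[Balance]\label{l:balance}
For every $r$-interactive communication $\bT$,
\begin{align}\label{e:balance}
H(\bT)-\cost(\bT)=nC-D(\bT).
\end{align}
\end{lemma}
\begin{proof}
As $T_i$ is a function of $T^{i-1}$ and the sender's observation, the
chain rule gives $D(T^{i-1})=I(T_i\wedge Z_i\mid T^{i-1})+D(T^i)$. Sum
over $i$, and use $D(T^0)=nC$.
\end{proof}

From now on $0<\ep\le1/2$, and
$$\delta=h(\ep)+\ep\log(|\cX||\cY|),\qquad\gamma=\ep+2\delta.$$
Both tend to $0$ with $\ep$. By Fano's inequality,
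$H(A\mid B)\le n\delta$ whenever $A$ is a function of $(X^n,Y^n)$ that
can be estimated from $B$ with error probability at most $\ep$.

\begin{lemma}[Announcing the CR]\label{l:announce}
Let $J$ be an $\ep$-CR recoverable from an $r$-interactive
communication $\bF$. There is an $r$-interactive communication $\bT$
with $\cost(\bT)\le H(\bF)+n\delta$ and
$$|H(\bT)-H(J,\bF)|\le n\delta,\quad|D(\bT)-D(J,\bF)|\le2n\delta.$$
\end{lemma}
\begin{proof}
Form $\bT$ by letting the last sender append its estimate $J'$ of $J$
to $F_r$. The receiver's estimate agrees with $J'$ with probability at
least $1-\ep$, so
$$\cost(\bT)=\cost(\bF)+H(J'\mid Z_r,\bF)\le H(\bF)+n\delta.$$
Also, each of $\bT$ and $(J,\bF)$ has conditional entropy at most
$n\delta$ given the other. Exchanging them therefore changes each of
$H(\cdot)$, $H(X^n\mid\cdot\,)$ and $H(X^n\mid Y^n,\cdot\,)$ by at most
$n\delta$, and $D(\cdot)$ is the difference of the last two.
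\end{proof}

\begin{lemma}[Binning]\label{l:bin}
Let $L$ consist of the $k$ i.i.d. copies of an $r$-interactive
communication $\bT$ that arise from consecutive $n$-blocks of
$(X^{nk},Y^{nk})$. For all large $k$, $L$ is an $\ep$-CR recoverable
from an $r$-interactive communication $\bF$ with
$$\log\|\bF\|\le k(\cost(\bT)+\ep).$$
\end{lemma}

\noindent The proof, a union bound over the rounds, is in the Appendix.

\subsection{Proof of Theorem \ref{t:main}}
Substituting the bounds of Lemma \ref{l:announce} into
(\ref{e:balance}), we find that every $\ep$-CR $J$ recoverable from
$\bF$ satisfies
\begin{align}\label{e:master}
H(J\mid\bF)+D(J,\bF)\le n(C+4\delta).
\end{align}
Lemma \ref{l:announce} also shows that, for every achievable
$r$-interactive CI rate $R$ and every $\ep$, there are an $n$ and an
$r$-interactive communication $\bT$ with
\begin{align}\label{e:T}
H(\bT)\le n(R+\gamma),\qquad D(\bT)\le n\gamma.
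\end{align}
The theorem follows from three claims. In each of them $\ep$ is
arbitrarily small, and hence so are $\delta$ and $\gamma$.

\medskip
\noindent\textbf{Claim 1:} $CI_i^r(X;Y)-C\le R_{CI}^r$.

\noindent\emph{Proof.} Take $R$, $\bF$ and $J$ as in Definition
\ref{d:rates}(a). Then $D(J,\bF)\le n\ep$, and by (\ref{e:master}),
$$H(J,\bF)=H(\bF)+H(J\mid\bF)\le n(R+C+\ep+4\delta).$$
So $R+C$ is an achievable $r$-interactive CI rate.

\medskip
\noindent\textbf{Claim 2:} $R_{CI}^r\le R_{SK}^r$.

\noindent\emph{Proof.} Take $R$, $\bF$ and $K$ as in Definition
\ref{d:rates}(b). Then $H(K\mid\bF)\ge n(C-2\ep)$, and (\ref{e:master})
gives $D(K,\bF)\le n(2\ep+4\delta)$. So $R$ is an achievable
communication rate for CI.

\medskip
\noindent\textbf{Claim 3:} $R_{SK}^r\le CI_i^r(X;Y)-C$.

\noindent\emph{Proof.} Let $R$ be an achievable $r$-interactive CI
rate. Take $\bT$ as in (\ref{e:T}), take $L$ and $\bF$ from Lemma
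\ref{l:bin}, and put $N=nk$. The key is
$$K=g(L,\bF).$$
Each terminal applies $g$ to its estimate of $L$ (with $g$ extended
arbitrarily outside its domain), so $K$ is an $\ep$-CR. Since $L$ is a
function of $(X^N,Y^N)$, Lemma \ref{l:guess} gives
$$I(K\wedge\bF)\le\log\big(1+N\ln(|\cX||\cY|)\big)\le N\ep$$
for large $k$. Thus $K$ is an $\ep$-SK. By (\ref{e:balance}) and
(\ref{e:T}),
\begin{align*}
\log\|\bF\|&\le k\big(H(\bT)+D(\bT)-nC+\ep\big)\\
&\le N(R-C+3\gamma),\\
H(K)&\ge H(L\mid\bF)\ge kH(\bT)-\log\|\bF\|\\
&\ge k\big(nC-D(\bT)-\ep\big)\ge N(C-2\gamma).
\end{align*}
So $R-C$ is nonnegative and is an achievable communication rate for SK
capacity.\qed

\subsection{Proof of Theorem \ref{t:char}}\label{s:char}
We use two descriptions of a conversation. First, for an
$r$-interactive communication $\bT$,
\begin{align}\label{e:rect}
\{T^i=t^i\}=\{X^n\in\cA(t^i)\}\cap\{Y^n\in\cB(t^i)\}.
\end{align}
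Here $\cA(t^i)$ is the set of $x^n$ that produce each odd-numbered
message of $t^i$ in response to the messages before it, and $\cB(t^i)$
is defined likewise for the even-numbered messages. Second, (P1) says
that each $U_i$ is drawn from a pmf $p_i(\cdot\mid z,u^{i-1})$, where
$z=x$ for odd $i$ and $z=y$ for even $i$. Collecting the odd-numbered
factors $p_i$ in $\alpha$ and the even-numbered ones in $\beta$, we
have
\begin{align}\label{e:factor}
P_{XYU^r}(x,y,u^r)=P_{XY}(x,y)\,\alpha(x,u^r)\,\beta(y,u^r).
\end{align}

\emph{Achievability.} We turn $U^r$ into a deterministic communication
by the exponential race of Li and El Gamal \cite{LiElG18}. Related
simulations appear in \cite{HarJaiMcARad10,BraGar14}. The entropy is
bounded with a pmf that depends on the shared randomness, a device also
used for a single round in \cite{FlaHilAlaLin26}.

\begin{lemma}\label{l:derand}
Let finite-valued rvs $U^r$ satisfy (P1) and (P2), and let $0<s<1$.
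There is an $r$-interactive communication $\bT$ on the single pair
$(X,Y)$ with $I(X\wedge Y\mid\bT)=0$ and
$$H(\bT)\le H(U^r)-sH(U^r\mid X,Y)+r\log\Gamma(1-s),$$
where $\Gamma$ is the gamma function.
\end{lemma}
\begin{proof}
Attach to every string $u^i$, $1\le i\le r$, an exponential rv
$\xi(u^i)$ of mean $1$, all independent of each other and of $(X,Y)$.
In round $i$ the sender, who observes $z$, transmits the letter $u$
that minimizes
$$\xi(T^{i-1},u)\,/\,p_i(u\mid z,T^{i-1})$$
among the letters with a positive denominator. Each round uses fresh
exponentials. So, given $(X,Y,T^{i-1})$, the minimizer has pmf
$p_i(\cdot\mid z,T^{i-1})$, and the minimum $\tau_i$ is exponential of
mean $1$. Hence $(X,Y,\bT)$ is distributed as $(X,Y,U^r)$. Since
$\xi(T^i)=\tau_i\,p_i(T_i\mid z,T^{i-1})$ and
$\E\log\tau_i\le\log\E\tau_i=0$,
$$\E\log\prod_{i=1}^r\xi(T^i)\le-H(U^r\mid X,Y).$$
Put $w(u^r)=P_{U^r}(u^r)\prod_{i=1}^r\xi(u^i)^{-s}$ and
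$S=\sum_{u^r}w(u^r)$. Then $\E S=\Gamma(1-s)^r$. Applying Gibbs'
inequality with $q=w/S$ for each value of $\xi$, we get
\begin{align*}
H(\bT\mid\xi)&\le\E\log S-\E\log w(\bT)\\
&\le r\log\Gamma(1-s)+H(U^r)-sH(U^r\mid X,Y).
\end{align*}
Fix a value of $\xi$ for which the entropy of $\bT$ is at most this
average. The communication is now deterministic.

Only letters of positive probability are ever sent, so
$\alpha(\cdot,t)>0$ on $\cA(t)$ and $\beta(\cdot,t)>0$ on $\cB(t)$. By
(P2), the left side of (\ref{e:factor}) at $u^r=t$ is a function of $x$
times a function of $y$. Dividing by $\alpha\beta$, the same is true of
$P_{XY}$ on $\cA(t)\times\cB(t)$. By (\ref{e:rect}), $X$ and $Y$ are
therefore independent given $\bT=t$.
\end{proof}

Apply the lemma to $n$ i.i.d. copies of $(X,Y,U^r)$, which inherit (P1)
and (P2). It gives $D(\bT)=0$ and
$$\frac1nH(\bT)\le H(U^r)-sH(U^r\mid X,Y)+\frac rn\log\Gamma(1-s).$$
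Take $J$ constant, and let $n\to\infty$ and then $s\to1$. This shows
that $CI_i^r(X;Y)\le I(X,Y\wedge U^r)$.

\emph{Converse.} Let $R$ be an achievable $r$-interactive CI rate, and
take $\bT$ as in (\ref{e:T}). We use Kaspi's auxiliary rvs
\cite{Kas85}, as does \cite{Tya13}, and check (P1) by the embedding
argument of \cite{BarBraCheRao13}. Let $Q$ be uniform on
$\{1,\dots,n\}$ and independent of the sources. Put
$$W=(Q,X^{Q-1},Y_{Q+1}^n),\qquad U_1=(W,T_1),$$
and $U_i=T_i$ for $i\ge2$. The pair $(X_Q,Y_Q)$ has pmf $P_{XY}$ and is
independent of $W$.

Given $(W,X_Q,Y_Q)=(w,x,y)$, the sequences $X^n$ and $Y^n$ are
independent, with pmfs that depend only on $(w,x)$ and on $(w,y)$,
respectively. For odd $i$ we have $\cB(t^i)=\cB(t^{i-1})$, so by
(\ref{e:rect}),
$$\PP(T_i=t_i\mid w,x,y,t^{i-1})
=\frac{\PP(X^n\in\cA(t^i)\mid w,x)}{\PP(X^n\in\cA(t^{i-1})\mid w,x)},$$
which does not depend on $y$. Even $i$ is symmetric. Thus $U^r$
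satisfies (P1) for the pair $(X_Q,Y_Q)$.

Next, by the chain rule,
\begin{align}
nI(X_Q\wedge Y_Q\mid U^r)
&\le\sum_{q=1}^nI(X_q\wedge Y^n\mid X^{q-1},\bT)\nn\\
&=D(\bT)\le n\gamma.\label{e:sl1}
\end{align}
Since conditioning reduces entropy,
\begin{align*}
&nH(X_Q,Y_Q\mid U^r)\\
&\quad\ge nH(X_Q\mid Y_Q,U^r)+nH(Y_Q\mid X_Q,U^r)\\
&\quad\ge H(X^n\mid Y^n,\bT)+H(Y^n\mid X^n,\bT)\\
&\quad=nH(X,Y)-H(\bT)-D(\bT),
\end{align*}
and so
\begin{align}\label{e:sl2}
I(X_Q,Y_Q\wedge U^r)\le R+2\gamma.
\end{align}
The alphabets are reduced by the following form of Carath\'eodory's
theorem, proved in the Appendix.

\begin{lemma}\label{l:card}
Any finite-valued rvs $U^r$ satisfying (P1) can be replaced by rvs
satisfying (P1) and (P3), without changing $I(X\wedge Y\mid U^r)$ and
without increasing $I(X,Y\wedge U^r)$.
\end{lemma}

Under (P3) the pmfs $p_i$ range over a fixed compact set, on which both
information quantities are continuous. Letting $\ep\to0$ in
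(\ref{e:sl1}) and (\ref{e:sl2}), a limit point satisfies (P1)--(P3) and
$I(X,Y\wedge U^r)\le R$. By the same compactness the minimum in
(\ref{e:char}) exists, and we have shown that it is at most $R$.\qed

\section{Discussion}

\subsection{Blocklengths}
Theorem \ref{t:main} remains true if Definitions \ref{d:CI} and
\ref{d:rates} ask for all sufficiently large $n$. Indeed, Claims 1 and
2 preserve the blocklength. Claim 3 starts from a single $n$ and yields
a key for every large multiple of $n$, and any other large blocklength
is handled by ignoring fewer than $n$ symbols.

\subsection{Strong Secrecy}
Theorem \ref{t:main} concerns the normalized leakage
$\frac1nI(K\wedge\bF)$, as in \cite{Tya13}. The guessing key is not
claimed to be uniform or to have vanishing total leakage. Both
properties can be had at the same rates by using a random function in
place of $g$. We include the standard calculation
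\cite{BenBraCreMau95,Hay11}; it is not needed for either theorem.

In Claim 3 put $\mu=H(\bT)-\cost(\bT)-2\ep$, so that
$\mu\ge n(C-3\gamma)$. If $\mu\le0$, a constant key will do. Otherwise
let $M=\lceil2^{k\mu}\rceil$ and $K=G(L)$, where $G$ is a uniformly
random map into $\{1,\dots,M\}$. For fixed $(l,f)$, the mean over $G$ of
$\PP(K=G(l)\mid\bF=f,G)$ is at most $P_{L|\bF}(l\mid f)+1/M$. Hence, by
Jensen's inequality, for $0<s\le1/2$,
\begin{align*}
\log M-H(K\mid\bF,G)&\le\E\log\Big(1+M\frac{P_L(L)}{P_\bF(\bF)}\Big)\\
&\le\frac{\log e}{s}(M\|\bF\|)^s\big(\E P_\bT(\bT)^{2s}\big)^{k/2}.
\end{align*}
The last step uses $\ln(1+t)\le t^s/s$, the Cauchy-Schwarz inequality,
and $\E P_\bF(\bF)^{-2s}\le\|\bF\|^{2s}$. Now
$M\|\bF\|\le2^{k(H(\bT)-\ep)+1}$, while
$-\frac1{2s}\log\E P_\bT(\bT)^{2s}\to H(\bT)$ as $s\to0$. For a small
fixed $s$ the bound thus decays exponentially in $k$. So, for a suitable
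choice of $G$, the sum of $I(K\wedge\bF)$ and $\log M-H(K)$ is
exponentially small. Claims 1 and 2 apply a fortiori to such keys, and
Theorem \ref{t:main} holds under strong secrecy too.

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{l:bin}:}

Let $\eta=\ep/(3r)$ and $c_i=H(T_i\mid Z_i,T^{i-1})$. Let $A_i$ collect
the $k$ copies of $T_i$, so that $L=A^r$. Let $B_i$ consist of
$A^{i-1}$ and the $nk$ observations of the receiver in round $i$. For
each value $b$ of $B_i$, the list
$$\{a:P_{A_i|B_i}(a\mid b)\ge2^{-k(c_i+\eta)}\}$$
has at most $2^{k(c_i+\eta)}$ members. By the weak law of large numbers,
$A_i$ is on the list of $B_i$ with probability tending to $1$. Place the
elements of the alphabet of $A_i$ independently and uniformly in
$\lceil2^{k(c_i+2\eta)}\rceil$ bins. Another member of the list shares
the bin of $A_i$ with probability at most $2^{-k\eta}$. So for large $k$
there are a fixed binning $\phi_i$ and a decoder $\psi_i$ with
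$$\PP\big(\psi_i(\phi_i(A_i),B_i)\ne A_i\big)\le\ep/r.$$

Each terminal keeps its own version of $A_1,A_2,\dots$. In round $i$ the
sender computes $A_i$ from its observations and its version of
$A^{i-1}$, and sends the bin index as $F_i$. The receiver applies
$\psi_i$, using its own version of $A^{i-1}$. Outside the union of the
$r$ error events above, both versions are correct in every round, by
induction on $i$. Finally,
$\log\|\bF\|\le k(\cost(\bT)+2r\eta)+r$, which is at most
$k(\cost(\bT)+\ep)$ for large $k$.\qed

\medskip
\noindent{\it Proof of Lemma \ref{l:card}:}

Fix an odd $i$ and a history $v=u^{i-1}$; even $i$ is symmetric. Let $u$
range over the letters with $p_i(u\mid x,v)>0$ for some $x$. Replace
$p_i(u\mid x,v)$ by $\lambda_up_i(u\mid x,v)$, where $\lambda_u\ge0$ and
$$\sum_u\lambda_u\,p_i(u\mid x,v)=1,\qquad x\in\cX.$$
This multiplies (\ref{e:factor}) by $\lambda_u$ when $u^r$ begins with
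$(v,u)$, and leaves it unchanged otherwise. The conditional pmfs of
$(X,Y)$ given $U^r$ are unaffected, so $I(X\wedge Y\mid U^r)$ and
$H(X,Y\mid U^r)$ are affine in $\lambda$. Impose one more equation, that
the first of these keep its value. The feasible $\lambda$ form a bounded
polytope that contains $\lambda\equiv1$ and is cut out of the
nonnegative orthant by $|\cX|+1$ equations. The maximum of
$H(X,Y\mid U^r)$ is attained at a vertex, and a vertex has at most
$|\cX|+1$ nonzero coordinates.

Do this for every history in turn. Afterwards at most $|\cX|+1$ letters
can follow a given history in an odd round, and at most $|\cY|+1$ in an
even round. Rename these letters $1,2,\dots$, separately for each
history. This relabels the possible strings $u^i$ in a one-to-one
manner, so it preserves (P1) and both information quantities.\qed

\end{document}
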